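\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,titlesec}
\titleformat{\section}{\normalfont\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}
\setlist[enumerate]{label=\alph*)}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\cc}{\underline{\mathbf Q}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\hc}{\mathfrak{hc}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\E}{\mathcal E}
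\newcommand{\Spr}{\mathcal S}
\newcommand{\pH}{{}^p\!H}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pro}{\operatorname{pro}}
\newcommand{\IC}{\operatorname{IC}}

\begin{document}
\title{Exactness of the Harish-Chandra transform\\ beyond character sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bezrukavnikov and Yom Din conjectured that the Harish-Chandra transform, followed by the long Radon transform, is $t$-exact on all conjugation-equivariant sheaves on a reductive group. We show that this composition is always left $t$-exact, but is not right $t$-exact for $\GL_5$ or for any simple group of rank at least $5$. We prove that the conjecture becomes true for every group when the Radon transform is replaced by the Kazhdan--Laumon Fourier transform. Both positive results come from combining the Mellin transform with an induction on Levi subgroups.
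\end{abstract}
\tableofcontents

\section{Notations.}
We work over an algebraically closed field of arbitrary characteristic $p>0$, and fix a prime $\ell\ne p$. For a variety $X$, we denote by $D^b(X)$ the bounded constructible derived category of $\overline{\mathbf Q}_\ell$-sheaves and by $P(X)$ the category of perverse sheaves. The symbols $\pH^i$, $\tau^{\ge i}$, $D^{\le i}$, $D^{\ge i}$ refer to the perverse $t$-structure. A \emph{constituent} of a complex is a simple subquotient of one of its perverse cohomology sheaves. Complexes on closed subvarieties are extended by zero without change of notation. We write $\cc_Y$ for the constant sheaf on $Y$ and $\delta_y$ for the skyscraper at $y$. Tate twists are omitted.

Let $G$ be a connected reductive group with opposite Borel subgroups $B=TU$ and $B^-=TU^-$ and Weyl group $W$. Put $d=\dim U$. For $x\in N_G(T)$, let $l(x)$ be the length of its image in $W$. A standard parabolic subgroup $P=LU_P$ comes with maps $\iota:P\to G$ and $\rho:P\to L$, and we put $\rho^\dagger=\rho^*[\dim U_P]$. The categories $D^b_G(G)$ and $P_G(G)$ are taken with respect to conjugation. An equivariant complex and its underlying complex on $G$ are denoted by the same letter, the forgetful functor being normalized to be $t$-exact.

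If an affine algebraic group $H$ acts on $X$ by $a:H\times X\to X$, put
\[
A\star K=a_*(A\boxtimes K),\qquad A\star_!K=a_!(A\boxtimes K).
\]
The map $a$ is affine, so $\star$ is right $t$-exact and $\star_!$ is left $t$-exact \cite[4.1]{BBD}.

For a torus $S$, let $\cC(S)$ be the group of continuous $\overline{\mathbf Q}_\ell^\times$-valued characters of its tame fundamental group. These need not have finite order. Let $\cL_\lambda$ be the local system attached to $\lambda\in\cC(S)$. A perverse sheaf $Q$ on an $S$-variety is \emph{$\lambda$-equivariant} if $a^*Q\simeq\cL_\lambda\boxtimes Q$. This property passes to subquotients \cite[4.2.6.2]{BBD}.

\section{Introduction.}
\subsection{Harish-Chandra and Radon transforms.}
Let $\cH(G)\subset D^b(G)$ be the full subcategory of complexes equivariant under left and right translations by $U$. Fix a lift $x_0\in N_G(T)$ of the longest element $w_0\in W$. The Harish-Chandra transform $\hc:D^b_G(G)\to\cH(G)$ and the long Radon (or intertwining) transform $R_!:\cH(G)\to\cH(G)$ are
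\[
\hc(F)=F\star\cc_U[d],\qquad R_!(K)=K\star_!\cc_{x_0U}[d].
\]
Unless $G$ is a torus, neither is $t$-exact. Their composition, however, is $t$-exact on character sheaves \cite{BFO,CYD,GIT}. This fact underlies the description of character sheaves as a Drinfeld center in \cite{BFO}. Bezrukavnikov and Yom Din proposed that the restriction to character sheaves can be dropped.

\begin{conjecture}[{\cite[Conjecture 6.2]{BYD}}]\label{conj}
The functor $R_!\circ\hc$ is $t$-exact on $D^b_G(G)$.
\end{conjecture}

In \cite{BYD} the composition takes values in sheaves on $G\backslash(G/U\times G/U^-)/T$. Ours is obtained from it by the shifted pullback along the smooth surjection $g\mapsto(U,gx_0^{-1}U^-)$, so the two formulations are equivalent.

Let $\Spr_G\in P_G(G)$ be the Springer sheaf, that is, the direct image of $\cc[2d]$ under $G\times^BU\to G$. Our first result is that one half of the conjecture is true and the other is false.

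\begin{theorem}\label{main}~
\begin{enumerate}
\item For every $G$, the functor $R_!\circ\hc$ is left $t$-exact on $D^b_G(G)$.
\item Suppose that $G$ has a Levi subgroup of type $A_{n-1}$, $n\ge5$, and let $m=\lceil n/2\rceil$. Then $\pH^c(R_!\hc(\Spr_G))\ne0$ for some $c\ge(m-1)(m-2)/2$.
\end{enumerate}
In particular, Conjecture \ref{conj} fails for $\GL_n$ with $n\ge5$, and for every simple group of rank at least $5$.
\end{theorem}

\begin{remark}
The proof of b) applies equally in characteristic zero and in the complex-analytic setting. We do not decide right $t$-exactness for the simple groups of rank at most $4$ that are not of type $A_4$.
\end{remark}

\subsection{Normalized intertwining functor.}\label{intro-fourier}
The conjecture can be repaired by normalizing the intertwining functor. Let $\cL_\psi$ be a non-trivial Artin--Schreier sheaf on $\mathbb A^1$. For a simple root $\alpha$, let $\varphi_\alpha:\SL_2\to G$ be a corresponding homomorphism, and put
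\[
\cK_\alpha=\varphi_{\alpha*}\,g_{21}^*\cL_\psi[2],
\]
where $g_{ij}$ are the matrix entries on $\SL_2$. Convolution with $\cK_\alpha$ is the symplectic Fourier transform of Kazhdan and Laumon \cite{KL}; we use its $*$-version. Fix a reduced expression $w_0=s_{\alpha_1}\cdots s_{\alpha_d}$ and define $\Phi:\cH(G)\to\cH(G)$ by
\[
\Phi(K)=K\star\cK_{\alpha_1}\star\dots\star\cK_{\alpha_d}.
\]
On monodromic complexes, $\Phi$ differs from $R_!$ by a $t$-exact functor fixing all simple objects (Lemma \ref{fourier}). The next statement is therefore an extension of the theorem for character sheaves to the whole equivariant category.

\begin{theorem}\label{exact}
For every $G$, the functor $\Phi\circ\hc:D^b_G(G)\to\cH(G)$ is $t$-exact and conservative.
\end{theorem}

\subsection{Mellin transform and induction on Levi subgroups.}
Our method is taken from Tolmachov's computation of the exterior powers of a parabolic Springer sheaf on $\GL_n$ \cite[Section 4]{Tol}, where the idea is credited to Bezrukavnikov. Perverse degrees are tested there by convolution with inverse systems of tame local systems, which amounts to completing the Mellin transform at a character. Characters with a small stabilizer in $W$ are handled by a Levi subgroup, and what remains is a character sheaf.

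In Section \ref{sec-exact} we extend the test to arbitrary torus actions and apply this scheme to $\Phi\circ\hc$. Induced sheaves are treated by induction, and cuspidal ones are reduced to character sheaves. The argument works because $\Phi$ and $\hc$ are both $*$-convolutions, and so commute with the $*$-Mellin transform.

The functor $R_!$ commutes with the $!$-Mellin transform instead. A theorem of Laumon lets us compare the constituents of the two Mellin transforms. In Section \ref{sec-left} we show that left exactness is a condition on constituents alone, which gives Theorem \ref{main} a). The counterexample, given in Section \ref{sec-counter}, is a dimension count on the variety of matrices satisfying $(g-1)^2=0$. It is independent of Sections \ref{sec-exact} and \ref{sec-left}.

\subsection{Related work.}
Exactness on character sheaves was proved by Bezrukavnikov, Finkelberg and Ostrik for $D$-modules \cite{BFO}, by Chen and Yom Din for $\ell$-adic sheaves with unipotent monodromy \cite{CYD}, and by Gonin, Ionov and Tolmachov for any monodromy of finite order \cite{GIT}. We use the last result, for cuspidal sheaves only. These papers identify the composition with a nearby cycles functor. By Theorem \ref{main} b), such an identification cannot hold on all of $D^b_G(G)$. For general equivariant sheaves, the best earlier result known to us is exactness after restriction to the open Bruhat cell \cite[Section 6]{BYD}, which is equivalent to exactness of parabolic restriction to $T$.

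The Mellin transform is due to Gabber and Loeser \cite{GL}. Chen used it to reduce a conjecture of Braverman and Kazhdan to character sheaves \cite{Chen}. The comparison of Fourier and Radon transforms on monodromic sheaves is known; see, for example, \cite{MF}. Lemma \ref{good} is a form of the relation between the long intertwining functor and Lusztig's $a$-function, cf.\ \cite[Section 4]{BFO}. The proof of Proposition \ref{induced} ends with a version of Mirkovi\'c's argument for the perversity of Wakimoto sheaves, see \cite{AB}.

\section{Finite Hecke category.}
This section fixes notation for the intertwining functors and states the known results that we need.

\subsection{Radon transforms.}
For $x\in N_G(T)$ put
\[
U_x=U\cap x^{-1}U^-x,\qquad \cR_x=\cc_{UxU}[l(x)]=\cc_U\star\delta_x\star\cc_U[l(x)].
\]
Define endofunctors of $\cH(G)$ by
\[
R_{x,*}K=K\star\cc_{xU_x}[l(x)]=K\star\cR_x,\qquad R_{x,!}K=K\star_!\cc_{xU_x}[l(x)].
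\]
The first is right $t$-exact and the second is left $t$-exact. We have $R_!=R_{x_0,!}$, and we put $R_*=R_{x_0^{-1},*}$. For $A\in D^b(T)$, with conjugate ${}^xA$, we have
\begin{equation}\label{commute}
\cR_x\star A\simeq{}^xA\star\cR_x.
\end{equation}

A complex in $\cH(G)$ is \emph{monodromic} if each of its constituents is $\lambda$-equivariant, for some $\lambda$, under left translations by $T$. Such a constituent is the intermediate extension of a shifted rank one local system on a Bruhat cell $BwB$. It is then $w^{-1}\lambda$-equivariant on the right. All the functors above preserve monodromic complexes.

\begin{proposition}[{\cite{BBM}, \cite[Section 3]{LY}}]\label{radon}~
\begin{enumerate}
\item If $l(xy)=l(x)+l(y)$, then $R_{y,*}R_{x,*}\simeq R_{xy,*}$ and $R_{y,!}R_{x,!}\simeq R_{xy,!}$.
\item On monodromic complexes, $R_{x,!}$ and $R_{x^{-1},*}$ are mutually inverse.
\item Suppose that $x$ lifts a simple reflection $s_\alpha$ and that $\alpha^{\vee*}\cL_\lambda$ is non-trivial. Then $R_{x,!}\simeq R_{x,*}$ on complexes whose constituents are $\lambda$-equivariant on the right.
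\end{enumerate}
\end{proposition}

Parts b) and c) are the usual computations on $\SL_2$. When $\alpha^{\vee*}\cL_\lambda$ is non-trivial, they use only that it has no cohomology and extends cleanly to $\mathbb P^1$, so the order of $\lambda$ plays no role. The same statements hold for convolution on the left. By b), on monodromic complexes $R_{y,!}$ commutes with $\cR_x\star(-)$.

\subsection{Fourier transforms.}
Put $x_\alpha=\varphi_\alpha\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Changing the lift $x_0$ changes $R_!$ by a translation, so we may take $x_0=(x_{\alpha_d}\cdots x_{\alpha_1})^{-1}$. For a root $\beta$, let $\Psi_\beta=\beta^\vee_*(\cL_\psi|_{\Gm})[1]\in P(T)$.

\begin{lemma}\label{fourier}~
\begin{enumerate}
\item For $K\in\cH(G)$ we have $K\star\cR_{x_\alpha}\star\cK_\alpha\simeq K\star\Psi_\alpha$.
\item On monodromic complexes, $\Phi(K)\simeq R_!(K)\star\Psi$ functorially in $K$, where $\Psi$ is a convolution of sheaves $\Psi_\beta$.
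\item We have $M\star\Psi_\beta\simeq M$ for every simple monodromic perverse sheaf $M$. Hence $(-)\star\Psi$ is $t$-exact on monodromic complexes and faithful on monodromic perverse sheaves.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U_\alpha$ be the root subgroup, identified with its preimage of the same dimension in the upper unitriangular group of $\SL_2$. It fixes $K$ on the right and $\cK_\alpha$ on the left. Translation by $x_\alpha$ turns $g_{21}$ into $g_{11}$. So the left-hand side of a) is
\[
K\star\cc_{U_\alpha}\star\delta_{x_\alpha}\star\cK_\alpha[1]\simeq K\star\varphi_{\alpha*}(\cc_{U_\alpha}\star g_{11}^*\cL_\psi)[3].
\]
The complex in parentheses is the direct image of $\cL_\psi(g_{11}-ug_{21})$ along the variable $u$. The Fourier transform of the constant sheaf is punctual, so this direct image is the restriction of $g_{11}^*\cL_\psi[-2]$ to $\{g_{21}=0\}$. We get $K\star\Psi_\alpha\star\cc_{U_\alpha}\simeq K\star\Psi_\alpha$.

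Applying a) and \eqref{commute} repeatedly gives $\Phi R_*(K)\simeq K\star\Psi$. Now b) follows from Proposition \ref{radon} b).

If $M$ is $\lambda$-equivariant on the right, then
\[
M\star\Psi_\beta\simeq M\otimes R\Gamma(\Gm,\cL_\psi\otimes\beta^{\vee*}\cL_\lambda^{-1})[1].
\]
The second factor is one-dimensional and lies in degree $0$, which proves c).
\end{proof}

\subsection{Parabolic restriction and character sheaves.}
Let $\Res_P=\rho_*\iota^!$ and $\Ind_P$ be the functors of parabolic restriction and induction. Write $\hc_L$ and $R^L_!$ for the transforms attached to $L$. Since $\cc_U=\cc_{U_P}\star\cc_{U\cap L}$, base change gives
\begin{equation}\label{res}
\iota^!\hc(F)\simeq\rho^\dagger\hc_L(\Res_PF).
\end{equation}
We call $F$ \emph{cuspidal} if $\Res_PF=0$ for all proper parabolic subgroups $P$.

\begin{proposition}\label{known}~
\begin{enumerate}
\item The functors $\Res_P$ and $\Ind_P$ are $t$-exact. The functor $\Res_P$ is right adjoint to $\Ind_P$ and left adjoint to $\Ind_{P^-}$, where $P^-$ is the opposite parabolic.
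\item The functor $\hc$ is conservative.
\item Let $A\in P_G(G)$. If $\hc(A)$ is monodromic and all the characters occurring in it have finite order, then $R_!\hc(A)$ is perverse.
\end{enumerate}
\end{proposition}
\begin{proof}
Part a) is \cite[Section 4 and Theorem 5.4]{BYD}. Averaging $\hc(F)$ over $G/B$ gives a shift of $F\star\Spr_G$, which contains $F$ as a direct summand \cite{MV}. This proves b), and shows that the sheaf $A$ in c) lies in the derived category of character sheaves. Thus c) is the Verdier dual of \cite[Theorem 1.2.1]{GIT}.
\end{proof}

\section{Exactness of the normalized transform.}\label{sec-exact}
\subsection{Mellin transform.}
Let $S$ be a torus of rank $r$. Gabber and Loeser \cite{GL} realize $\cC(S)$ as the set of closed points of a regular scheme of pure dimension $r$. They construct a $t$-exact conservative functor $\mathcal M$ from $D^b(S)$ to the coherent derived category of this scheme. The derived fiber of $\mathcal M(A)$ at $\lambda$ is $R\Gamma(S,A\otimes\cL_\lambda)$. Note that
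\[
\cL_\lambda\star A\simeq\cL_\lambda\otimes R\Gamma(S,A\otimes\cL_\lambda^{-1}).
\]
Put $\sigma(A)=\{\lambda:\cL_\lambda\star A\ne0\}$.

\begin{lemma}\label{torus}
If $\sigma(A)$ is finite, then every constituent of $A$ is of the form $\cL_\lambda[r]$ with $\lambda\in\sigma(A)$. In particular, $A=0$ if $\sigma(A)$ is empty.
\end{lemma}
\begin{proof}
For a constituent $A'$, the coherent sheaf $\mathcal M(A')$ is non-zero, and its support lies in the finite support of $\mathcal M(A)$. Its derived fiber at a point $\lambda^{-1}$ of the support is therefore non-zero in degree $-r$. This means that $\Hom(\cL_\lambda[r],A')\ne0$.
\end{proof}

Following \cite[Section 4.1]{Tol}, let $\E_n$ be the unipotent local system on $S$ given by the quotient of the completed group algebra of the pro-$\ell$ fundamental group by the $n$-th power of the augmentation ideal. Let $\hat\E^\lambda$ be the inverse system of perverse sheaves $\E_n^\lambda=\cL_\lambda\otimes\E_n[r]$, $n\ge 1$.

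Let $S$ act on a variety $X$. We regard inverse systems in $P(X)$ as objects of the abelian category $\pro P(X)$. A system is zero there if every term receives the zero map from some later term. For $Q\in P(X)$ put
\[
Q^\wedge_\lambda=\pH^0(\hat\E^\lambda\star Q)\in\pro P(X).
\]

\begin{proposition}\label{mellin}
Let $Q\in P(X)$ and $K\in D^b(X)$.
\begin{enumerate}
\item The functor $Q\mapsto Q^\wedge_\lambda$ is exact, and $\pH^i(\hat\E^\lambda\star K)\simeq(\pH^iK)^\wedge_\lambda$.
\item Every constituent of $\cL_\lambda\star Q$ or of $\cL_\lambda\star_!Q$ is a subquotient of $Q^\wedge_\lambda$.
\item If $Q^\wedge_\lambda=0$ for all $\lambda$, then $Q=0$.
\item If $\cL_\lambda[r]\star_!K\in D^{\ge i}$ for all $\lambda$, then $K\in D^{\ge i}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first prove a) and b) for $r=1$. By d\'evissage, it suffices to show, for simple $Q$, that $\pH^i(\hat\E^\lambda\star Q)=0$ for $i\ne0$ and that b) holds.

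Suppose that $Q$ is $\lambda$-equivariant. Then $\E^\lambda_n\star Q\simeq R\Gamma(\Gm,\E_n)[1]\otimes Q$. The transition maps are zero on $H^0(\Gm,\E_n)$ and bijective on the lines $H^1(\Gm,\E_n)$. This gives the vanishing, and $Q^\wedge_\lambda\simeq Q$. The only constituent of $\cL_\lambda\star Q$ or $\cL_\lambda\star_!Q$ is $Q$.

Suppose that $Q$ is not $\lambda$-equivariant. The complex $\cL_\lambda[1]\star Q$ lies in degrees $-1$ and $0$. Its cohomology $M$ in degree $-1$ is $\lambda$-equivariant. If $M\ne0$, adjunction gives a non-zero map $\cL_\lambda\boxtimes M\simeq a^*M\to\cL_\lambda\boxtimes Q$, and hence a non-zero map $M\to Q$ \cite[4.2.5]{BBD}. Then $Q$ is a quotient of $M$, a contradiction. So $\cL_\lambda[1]\star Q$ is perverse. It follows that the $\E_n^\lambda\star Q$ are perverse with surjective transition maps, and $\cL_\lambda[1]\star Q$ is a quotient of $Q^\wedge_\lambda$.

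By Verdier duality, $\cL_\lambda[1]\star_!Q$ is perverse as well. Laumon's theorem \cite{Lau} (see also \cite[Theorem 1.3]{IZ}) says that, for a morphism $f$ of varieties over an algebraically closed field, $f_*$ and $f_!$ induce the same map on Grothendieck groups. The perverse sheaves $\cL_\lambda[1]\star Q$ and $\cL_\lambda[1]\star_!Q$ therefore have the same constituents. This finishes the case $r=1$.

In general write $S=\Gm\times S'$ and $\lambda=(\chi,\lambda')$. As a pro-object, $\hat\E^\lambda\simeq\hat\E^\chi\star\hat\E^{\lambda'}$. So a) follows by induction, together with $Q^\wedge_\lambda\simeq(Q^\wedge_{\lambda'})^\wedge_\chi$. A constituent of $\cL_\lambda\star_!Q$ is a constituent of $\cL_\chi\star_!Q'$ for some constituent $Q'$ of $\cL_{\lambda'}\star_!Q$. It is thus a subquotient of $(Q')^\wedge_\chi$. By induction and exactness, the latter is a subquotient of $(Q^\wedge_{\lambda'})^\wedge_\chi$. The same argument applies to $\star$, and b) follows.

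In the situation of c), part b) gives $\cL_\lambda\star Q=0$ for all $\lambda$. For any orbit map $o:S\to X$, base change gives $\cL_\lambda\star o^!Q\simeq o^!(\cL_\lambda\star Q)=0$. So $o^!Q=0$ by Lemma \ref{torus}. All costalks of $Q$ vanish, and $Q=0$.

We prove the statement Verdier dual to d). If $\cL_\lambda[r]\star K\in D^{\le i}$ for all $\lambda$, then $\E^\lambda_n\star K\in D^{\le i}$ for all $\lambda$ and $n$. By a) and c), $K\in D^{\le i}$.
\end{proof}

Now let $T$ act on $G$ by left translations. For $K\in\cH(G)$, the complexes $\E_n^\lambda\star K$ are monodromic.

\begin{corollary}\label{criterion}
Let $K\in\cH(G)$ and $i\in\mathbb Z$. Then $\pH^i(\Phi K)=0$ if and only if $\pH^i(R_!(\hat\E^\lambda\star K))=0$ for all $\lambda\in\cC(T)$.
\end{corollary}
\begin{proof}
The functor $\Phi$ commutes with $*$-convolution on the left. By Proposition \ref{mellin} a) and Lemma \ref{fourier},
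\[
(\pH^i\Phi K)^\wedge_\lambda\simeq\pH^i\Phi(\hat\E^\lambda\star K)\simeq\pH^i(R_!(\hat\E^\lambda\star K))\star\Psi .
\]
It remains to use the faithfulness of $(-)\star\Psi$ and Proposition \ref{mellin} c).
\end{proof}

In particular, the validity of Theorem \ref{exact} does not depend on the reduced expression chosen in Section \ref{intro-fourier}.

\subsection{Induced sheaves.}
Fix a standard parabolic $P=LU_P$, and let $W_L$ be the Weyl group of $L$. Let $x$ run over a set of lifts of the minimal length representatives of $W/W_L$. Put $U'_x=U\cap xU^-x^{-1}$. We use the following form of the Mackey filtration.

\begin{lemma}\label{mackey}
For $A\in D^b_L(L)$, the complex $\hc(\Ind_PA)$ is an iterated extension of the complexes $\cR_x\star\rho^\dagger\hc_L(A)\star\cR_{x^{-1}}$.
\end{lemma}
\begin{proof}
By definition, $\Ind_PA$ is the direct image of the complex on $G\times^PP$ obtained by descent from $\cc_G\boxtimes\rho^*A[2\dim U_P]$. Stratify $G\times^PP$ by the preimages of the Schubert cells in $G/P$. The stratum indexed by $x$ is $U'_x\times P$, and it maps to $G$ by $(u,g)\mapsto uxgx^{-1}u^{-1}$. Locally over $G/P$ our complex is constant along the base, and the stratum has codimension $\dim U_P-l(x)$. So the $!$-restriction to the stratum is $\cc\boxtimes\rho^*A[2l(x)]$.

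Convolution with $\cc_U$ on the right absorbs the factor $u^{-1}$. Hence the stratum contributes
\[
\cc_{U'_xx}\star\rho^*A\star\cc_{x^{-1}U}[2l(x)+d]
\]
to $\hc(\Ind_PA)$. By minimality, $U\cap L\subset x^{-1}Ux$, so we may replace $A$ by $A\star\cc_{U\cap L}$ in this formula. The middle factor, shifted by $d$, becomes $\rho^\dagger\hc_L(A)$. This is $U$-equivariant on both sides, so the outer factors, each shifted by $l(x)$, may be replaced by $\cR_x$ and $\cR_{x^{-1}}$.
\end{proof}

\begin{proposition}\label{induced}
Assume that the $t$-exactness in Theorem \ref{exact} holds for $L$. Then $\Phi\hc(\Ind_PA)$ is perverse for every $A\in P_L(L)$.
\end{proposition}
\begin{proof}
Let $K=\cR_x\star\rho^\dagger\hc_L(A)\star\cR_{x^{-1}}$. By Lemma \ref{mackey} and Corollary \ref{criterion}, it suffices to show that $\pH^i(R_!(\hat\E^\lambda\star K))=0$ for $i\ne0$ and all $\lambda$.

Write $x_0=x\,x_L\,y$, where $x_L\in L$ is the lift of the longest element of $W_L$ that defines $R_!^L$. The lengths add in this factorization, and the image of $y$ in $W$ has minimal length in $W_Ly$. For monodromic $M\in\cH(L)$, put
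\[
\Theta(M)=R_{y,!}(\cR_x\star\rho^\dagger M)\simeq\cR_x\star R_{y,!}(\rho^\dagger M).
\]
By Proposition \ref{radon}, $R_!R_{x^{-1},*}\simeq R_{y,!}R_{x_L,!}$ on monodromic complexes. We also have $R_{x_L,!}\rho^\dagger\simeq\rho^\dagger R^L_!$. Together with \eqref{commute}, this gives
\[
R_!(\hat\E^\lambda\star K)\simeq\Theta\bigl(R^L_!(\hat\E^{\mu}\star\hc_L(A))\bigr),\qquad\mu=x^{-1}\lambda .
\]
By the assumption and Corollary \ref{criterion} for $L$, the argument of $\Theta$ has zero pro-cohomology outside degree $0$. So it remains to check that $\Theta$ is $t$-exact.

Let $M$ be perverse. The multiplication maps $U'_xx\times P\to G$ and $P\times yU_y\to G$ are affine locally closed embeddings. Hence $\cR_x\star\rho^\dagger M$ and $R_{y,!}(\rho^\dagger M)$ are perverse. The first expression for $\Theta(M)$ now lies in $D^{\ge0}$, and the second lies in $D^{\le0}$.
\end{proof}

\subsection{Cuspidal sheaves.}
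For $F\in D^b_G(G)$ put
\[
\sigma(F)=\{\lambda\in\cC(T):\cL_\lambda\star\hc(F)\ne0\}.
\]
Let $W_\lambda$ be the stabilizer of $\lambda$ in $W$. Part b) below is a variant of the generic monodromy argument of \cite[Section 4.3.3]{Tol}.

\begin{lemma}\label{support}~
\begin{enumerate}
\item The set $\sigma(F)$ is $W$-invariant.
\item If $\lambda\in\sigma(F)$ and $W_\lambda\subset W_L$ for a standard parabolic $P=LU_P$, then $\Res_PF\ne0$.
\item If $\sigma(F)$ is finite, then $\hc(F)$ is monodromic, with characters in $\sigma(F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e_\lambda=\cL_\lambda\star\cc_U$. For a simple root $\alpha$, Lemma \ref{fourier} and \eqref{commute} give
\[
e_\lambda\simeq e_\lambda\star\Psi_\alpha\simeq e_\lambda\star\cR_{x_\alpha}\star\cK_\alpha\simeq\cR_{x_\alpha}\star e_{s_\alpha\lambda}\star\cK_\alpha .
\]
The equivariant complex $F$ commutes under $\star$ with every complex on $G$. So $e_{s_\alpha\lambda}\star F=0$ implies $e_\lambda\star F=0$. Since $\cL_\lambda\star\hc(F)\simeq e_\lambda\star F[d]$, this proves a).

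For $w\in W$ with a lift $x$, let $K_w\in D^b(T)$ be the $!$-pullback of $\hc(F)$ along $t\mapsto tx$. By base change and the Bruhat decomposition, $\sigma(F)=\bigcup_w\sigma(K_w)$. As $\hc(F)$ is equivariant under conjugation by $T$, the complex $K_w$ is equivariant under translations by $t\,w(t)^{-1}$, $t\in T$. The same then holds for $\cL_\lambda\star K_w$, which is a sum of shifts of $\cL_\lambda$. Therefore $\lambda\in\sigma(K_w)$ implies $w\in W_\lambda$. In the situation of b), we get $K_w\ne0$ for some $w\in W_L$. So $\iota^!\hc(F)\ne0$, and \eqref{res} gives b).

Finally, $\hc(F)$ is an iterated extension of the $*$-extensions of its $!$-restrictions to the Bruhat cells. These restrictions are shifted pullbacks of the $K_w$, so c) follows from Lemma \ref{torus}.
\end{proof}

\begin{proposition}\label{cuspidal}
If $F\in P_G(G)$ is cuspidal, then $\Phi\hc(F)$ is perverse.
\end{proposition}
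\begin{proof}
Let $Z$ be the maximal central torus of $G$, acting by translations. Suppose first that $F$ is $\nu$-equivariant for some $\nu\in\cC(Z)$. By Lemma \ref{fourier}, it suffices to show that $\hc(F)$ is monodromic and that $R_!\hc(F)$ is perverse.

The map $Z\to G/[G,G]$ is an isogeny, so $\cL_\nu$ extends to a multiplicative local system on $G$. Tensoring with such a local system commutes with $\Res_P$, $\hc$ and $R_!$. We may therefore assume that $\nu$ is trivial. Then every $\lambda\in\sigma(F)$ is trivial on $Z$.

By Lemma \ref{support} a) and b), the group $W_\lambda$ lies in no conjugate of a proper subgroup $W_L$. So it fixes no non-zero vector in the span of the coroots. Thus $\sum_{w\in W_\lambda}w\beta^\vee=0$ for every coroot $\beta^\vee$, and $\lambda^{|W|}$ is trivial on all coroots. The coroots and the cocharacters of $Z$ generate a subgroup of finite index in $X_*(T)$. Hence $\sigma(F)$ is a finite set of characters of finite order. Now apply Lemma \ref{support} c) and Proposition \ref{known} c).

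For general $F$ and $\nu\in\cC(Z)$, consider $\hat\E^\nu\star F$, with $\hat\E^\nu$ taken on $Z$. Parabolic restriction is $t$-exact and commutes with convolution along $Z$. So the constituents of $\E^\nu_n\star F$ are cuspidal and $\nu$-equivariant, and $\Phi\hc$ carries them to perverse sheaves. Therefore
\[
(\pH^i\Phi\hc(F))^\wedge_\nu\simeq\pH^i\Phi\hc(\hat\E^\nu\star F)\simeq\Phi\hc\bigl(\pH^i(\hat\E^\nu\star F)\bigr).
\]
By Proposition \ref{mellin} a), the right-hand side vanishes for $i\ne0$. We conclude by Proposition \ref{mellin} c).
\end{proof}

\subsection{Proof of Theorem \ref{exact}.}
We use induction on the semisimple rank, the case of a torus being trivial. The functor $\Phi\hc$ has bounded amplitude. Let $c$ be the largest degree in which it has non-zero cohomology on $P_G(G)$, and suppose that $c>0$. The functor $\pH^c\Phi\hc$ is right exact on $P_G(G)$, and is non-zero on some simple $F$. By Proposition \ref{cuspidal}, $\Res_PF\ne0$ for a proper standard parabolic $P$. By Proposition \ref{known} a), the counit $\Ind_P\Res_PF\to F$ is then a surjection of perverse sheaves. So $\pH^c\Phi\hc(\Ind_P\Res_PF)\ne0$, contrary to Proposition \ref{induced}.

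In the lowest degree the cohomology functor is left exact. We argue in the same way, using the injection $F\to\Ind_{P^-}\Res_PF$ and conjugating $P^-$ to a standard parabolic. This proves $t$-exactness.

If $\Phi\hc(F)=0$, then $\Phi(\cL_\lambda\star\hc(F))=0$ for all $\lambda$. By Lemma \ref{fourier}, $\Phi$ is conservative on monodromic complexes, so $\sigma(F)$ is empty. Lemma \ref{support} c) and Proposition \ref{known} b) give $F=0$. \qed

\section{Left exactness for the Radon transform.}\label{sec-left}
\subsection{Convolution of simple monodromic sheaves.}
Let $M,M'\in\cH(G)$ be perverse sheaves that are $\lambda$-equivariant on the right and on the left, respectively. Then $M\boxtimes M'[-\dim B]$ descends to a perverse sheaf on $G\times^BG$. Denote by $M\circ M'$ its direct image under the multiplication map, which is proper.

\begin{lemma}\label{semisimple}
If $M$ and $M'$ are simple, then $M\circ M'$ is a direct sum of shifts of simple perverse sheaves.
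\end{lemma}
\begin{proof}
For $\lambda$ of finite order, this is the decomposition theorem \cite{BBD}. We reduce to that case.

Choose a homomorphism $f:\cC(\Gm)\to\mathbb Q$ that is non-zero on each of the characters $\beta^{\vee*}\lambda$, $\beta$ a root, having infinite order. For $\mu\in W\lambda$ define $\xi_\mu\in X^*(T)\otimes\mathbb Q$ by $\langle\xi_\mu,\gamma\rangle=f(\gamma^*\mu)$. Then $\xi_{w\mu}=w\xi_\mu$, and $\langle\xi_\mu,\beta^\vee\rangle=0$ exactly when $\beta^{\vee*}\mu$ has finite order.

Three characters in $W\lambda$ are attached to the pair $(M,M')$: the left character of $M$, the middle character $\lambda$, and the right character of $M'$. Suppose that one of them, $\mu$, satisfies $\langle\xi_\mu,\alpha^\vee\rangle<0$ for a simple root $\alpha$, and put $x=x_\alpha$. According to the position of $\mu$, replace the pair by
\[
(\cR_x\star M,\ M'),\qquad(M\star\cR_x,\ \cR_{x^{-1}}\star M')\qquad\text{or}\qquad(M,\ M'\star\cR_x).
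\]
Since $\alpha^{\vee*}\mu$ is non-trivial, the functors applied are $t$-exact equivalences, by Proposition \ref{radon} b) and c). The new sheaves are therefore simple. Their product is unchanged in the second case, and is changed by a $t$-exact equivalence in the other two. The character $\mu$ is replaced by $s_\alpha\mu$, and the other two characters stay the same.

After finitely many steps all three vectors $\xi_\mu$ are dominant, and hence equal to a single vector $\xi$. Let $P=LU_P$ be the standard parabolic for which $W_L$ is the stabilizer of $\xi$. The Weyl group elements indexing the open cells in the supports of $M$ and $M'$ fix $\xi$, so both sheaves are supported on $P$.

The middle character now has finite order on every coroot of $L$. It thus differs by a character of finite order from the pullback of some $\nu\in\cC(L/[L,L])$. Tensoring with the multiplicative local system $\cL_\nu^{-1}$ on $P$ commutes with $\circ$, and brings us to the case of finite order.
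\end{proof}

\begin{lemma}\label{good}
Let $K\in\cH(G)$ be monodromic, with $R_!K\in D^{\ge0}$. Then, for all $i$, every constituent $M$ of $\pH^{-i}K$ satisfies $R_!M\in D^{\ge i}$.
\end{lemma}
\begin{proof}
Call a monodromic complex \emph{good} if it satisfies the conclusion. Good complexes are stable under extensions and under the shift $[-1]$. A direct sum of shifts of simple sheaves is good as soon as $R_!$ carries it to $D^{\ge0}$.

Let $M,M'$ be as in Lemma \ref{semisimple}. Stratify $G\times^BG$ by the subvarieties $G\times^BBxB\simeq G\times xU_x$. The $!$-restriction of $M'$ to a Bruhat cell lies in $D^{\ge0}$ and is constant along $xU_x$. Hence $M\circ M'$ is an iterated extension of complexes $R_{x,*}M[-j]$ with $j\ge0$. By Proposition \ref{radon},
\[
R_!R_{x,*}M\simeq R_{xx_0,!}M\in D^{\ge0}.
\]
So $R_!(M\circ M')\in D^{\ge0}$, and $M\circ M'$ is good by Lemma \ref{semisimple}.

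For a simple monodromic $M$ we have $R_*M\simeq M\circ\nabla$, where $\nabla$ is the $*$-extension of a suitable perverse rank one local system on the open Bruhat cell. This cell is affine, so $\nabla$ is perverse. A composition series of $\nabla$ shows that $R_*M$ is good. Finally, $K\simeq R_*R_!K$ is an iterated extension of complexes $R_*M[-j]$ with $M$ simple and $j\ge0$.
\end{proof}

\subsection{Passage from $\Phi$ to $R_!$.}
Theorem \ref{main} a) follows from Theorem \ref{exact} and the next proposition, applied to $K=\hc(F)$.

\begin{proposition}
Let $K\in\cH(G)$. If $\Phi K\in D^{\ge0}$, then $R_!K\in D^{\ge0}$.
\end{proposition}
\begin{proof}
Fix $i$ and put $Q=\pH^{-i}K$. It suffices to show that $R_!Q\in D^{\ge i}$. Let $\mathcal A\subset P(G)$ be the Serre subcategory generated by the simple monodromic sheaves $M\in\cH(G)$ with $R_!M\in D^{\ge i}$.

Fix $\lambda\in\cC(T)$ and put $K_n=\E^\lambda_n\star K$. By Corollary \ref{criterion}, the systems $\pH^j(R_!K_n)$ are zero in $\pro P(G)$ for $j<0$. The complexes $R_!K_n$ are bounded uniformly in $n$. So the maps
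\[
K_n\simeq R_*R_!K_n\longrightarrow K'_n:=R_*\tau^{\ge0}R_!K_n
\]
induce isomorphisms of pro-objects on perverse cohomology. By Lemma \ref{good}, $\pH^{-i}K'_n\in\mathcal A$. Hence $Q^\wedge_\lambda$ lies in $\pro\mathcal A$, by Proposition \ref{mellin} a).

The subcategory $\pro\mathcal A$ is closed under subquotients. So, by Proposition \ref{mellin} b), all constituents of $\cL_\lambda[r]\star_!Q$ belong to $\mathcal A$, where $r=\dim T$. This complex lies in $D^{\ge0}$, since $\star_!$ is left $t$-exact. Therefore
\[
\cL_\lambda[r]\star_!R_!Q\simeq R_!(\cL_\lambda[r]\star_!Q)\in D^{\ge i}.
\]
As $\lambda$ was arbitrary, Proposition \ref{mellin} d) gives $R_!Q\in D^{\ge i}$.
\end{proof}

\section{Construction of the counterexample.}\label{sec-counter}
Let $\pi:G\to G/U$ and $\pi^-:G\to G/U^-$ be the projections, so that $\hc(F)=\pi^*\pi_*F[d]$. Up to right translation by $x_0$, the complex $R_!\hc(F)$ is
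\[
J_G(F)=\hc(F)\star_!\cc_{U^-}[d]\simeq\pi^{-*}\pi^-_!\hc(F)[d].
\]
It has perverse cohomology in the same degrees as $\pi^-_!\hc(F)$.

\subsection{The general linear group.}
Let $G=\GL_n$ with $n\ge5$, and let $B$ be upper triangular. Put $m=\lceil n/2\rceil$ and $k=n-m$. Let $\cO$ be the conjugacy class of matrices with $(g-1)^2=0$ and $\operatorname{rk}(g-1)=k$. Its closure is $\overline\cO=\{g:(g-1)^2=0\}$, and $\dim\cO=2km=d+k$.

Let $\Delta_i$ be the lower left $i\times i$ minor, so that $\Delta_0=1$ and $\Delta_n=\det$. These functions are $U\times U$-invariant. The open Bruhat cell is the set where none of them vanishes, and $\Delta_1,\dots,\Delta_n$ identify $x_0T$ with $\Gm^n$.

Let $g\in\overline\cO$. Then $\det g=1$ and $g^{-1}=2-g$. Jacobi's identity for complementary minors gives $\Delta_{n-i}(g)=\pm\Delta_i(g^{-1})$. For $i\le k$ the lower left $i\times i$ block misses the diagonal, so $\Delta_i(2-g)=(-1)^i\Delta_i(g)$. Thus there are signs $\varepsilon_i$, with $\varepsilon_0=1$, such that
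\begin{equation}\label{jacobi}
\Delta_{n-i}=\varepsilon_i\Delta_i\quad\text{on }\overline\cO,\qquad0\le i\le k.
\end{equation}
Noting that $m-1\le k$, define
\begin{align*}
\Omega&=\{g\in G:\Delta_j(g)\ne0\text{ for }m\le j\le n\},\\
\Sigma&=\{g\in\Omega:\Delta_{n-i}(g)=\varepsilon_i\Delta_i(g)\text{ for }0\le i<m\}.
\end{align*}
The set $\Sigma$ is closed in $\Omega$. Nevertheless, its equations force it to lie in the open Bruhat cell.

\begin{lemma}\label{orbit}
We have $\hc(\IC(\cO))|_\Omega\simeq\cc_\Sigma[2d+k]$.
\end{lemma}
\begin{proof}
By \eqref{jacobi}, $\overline\cO\cap\Omega\subset\Sigma$. On this set $\Delta_k\ne0$, so $\operatorname{rk}(g-1)=k$ and $\overline\cO\cap\Omega=\cO\cap\Omega$. It contains $1+\sum_{i\le k}E_{n+1-i,i}$, again by \eqref{jacobi}. It is therefore irreducible of dimension $d+k$, and $\IC(\cO)|_\Omega=\cc_{\cO\cap\Omega}[d+k]$.

The map $\pi:\cO\cap\Omega\to\Sigma/U$ is equivariant under conjugation by $B$. We have $\Sigma/U\simeq U\times\Gm^k$, with coordinates $\Delta_1,\dots,\Delta_k$ on the second factor. The group $U$ acts by translations on the first factor. An element $t\in T$ multiplies $\Delta_i$ by $t_{n-i+1}\cdots t_n/(t_1\cdots t_i)$. Hence $B$ acts transitively on $\Sigma/U$. The stabilizers are conjugate to the torus $\{t\in T:t_i=t_{n+1-i}\}$, which is connected.

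Every $B$-orbit in $\cO\cap\Omega$ maps onto $\Sigma/U$, and so has dimension $d+k$. Thus there is only one orbit. Its stabilizers have finite index in the connected stabilizers above, and so coincide with them. Therefore $\pi:\cO\cap\Omega\to\Sigma/U$ is a bijective map of homogeneous spaces, hence a universal homeomorphism. It follows that $\pi_*\cc_{\cO\cap\Omega}=\cc_{\Sigma/U}$ on $\Omega/U$.
\end{proof}

\begin{proposition}\label{gl}
If $J_G(\IC(\cO))\in D^{\le c}$, then $c\ge(m-1)(m-2)/2$.
\end{proposition}
\begin{proof}
Let $P^-$ be the block lower triangular subgroup with blocks of sizes $(m,1,\dots,1)$, and put $b=m(m-1)/2$. Then $\dim P^-=d+b+n$. The minor $\Delta_j(x_0g)$ is a non-zero multiple of the $j$-th leading principal minor of $g$, so $x_0P^-\subset\Omega$. Put
\[
V=\Sigma\cap x_0P^-,\qquad Y=x_0P^-/U^-,
\]
and let $f:V\to Y$ be the projection. By Lemma \ref{orbit} and base change, the $*$-restriction of $\pi^-_!\hc(\IC(\cO))$ to $Y$ is $f_!\cc_V[2d+k]$. This complex must lie in $D^{\le c}$.

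The variety $V$ is non-empty, since $\Sigma$ meets $x_0T$. It is cut out in $x_0P^-$ by $m$ equations. Let $V_0$ be an irreducible component of $V$, and let $Y_0$ be the closure of $f(V_0)$. The equation $\det=1$ descends to $Y$, so
\[
\dim V_0\ge d+b+n-m,\qquad\dim Y_0\le b+n-1.
\]
Over a dense open subset of $Y_0$, the fibers of $f$ have a constant dimension $e\ge\dim V_0-\dim Y_0$. Their compactly supported cohomology in degree $2e$ is non-zero. So on this subset $f_!\cc_V[2d+k]$ has non-zero stalks in degree $2e-2d-k$. The support condition defining $D^{\le c}$ gives
\begin{align*}
c&\ge2e-2d-k+\dim Y_0\ \ge\ 2\dim V_0-\dim Y_0-2d-k\\
&\ge b+n-2m+1-k\ =\ b-m+1\ =\ (m-1)(m-2)/2.\qedhere
\end{align*}
\end{proof}

\subsection{Passage to other groups.}
Let $G$ be arbitrary again, and let $P=LU_P$ be a standard parabolic. For $P=B$, the next lemma follows from \cite[Lemma 6.1]{BYD}, and the proof is the same.

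\begin{lemma}\label{levi}
If $F\in D^b_G(G)$ and $J_G(F)\in D^{\le c}$, then $J_L(\Res_PF)\in D^{\le c}$.
\end{lemma}
\begin{proof}
Let $K$ be the restriction of $\hc(F)$ to $P^-=LU_P^-$. Let $i:L\to P^-$ be the inclusion and $\rho^-:P^-\to L$ the projection. On the open subset $P^-\times U_P\subset G$ we have $\hc(F)\simeq K\boxtimes\cc$. So \eqref{res} gives $i^!K\simeq\hc_L(\Res_PF)[\dim U_P]$.

The complex $K$ is equivariant under conjugation by a central cocharacter of $L$ that contracts $P^-$ to $L$. Hence $\rho^-_!K\simeq i^!K$ by the contraction principle \cite{DG}. By base change,
\[
J_G(F)|_L\simeq\rho^-_!K\star_!\cc_{U^-\cap L}[d]\simeq J_L(\Res_PF)[2\dim U_P].
\]
On the open subset $U_P\times L\times U_P^-\subset G$, the complex $J_G(F)$ is constant along the two outer factors. It is therefore the pullback of $J_L(\Res_PF)$, shifted by the relative dimension. The claim follows.
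\end{proof}

\begin{proof}[Proof of Theorem \ref{main} b)]
The sheaf $\IC(\cO)$ is a direct summand of $\Spr_{\GL_n}$ \cite{BM}. Let $c$ be the top degree in which $J_{\GL_n}(\Spr_{\GL_n})$ has non-zero perverse cohomology. By Proposition \ref{gl}, $c\ge(m-1)(m-2)/2$.

Let $H$ be any reductive group of type $A_{n-1}$, and let $f:\SL_n\to H$ be the simply connected cover of its derived group. The map $f$ is finite, and it identifies the flag varieties and the unipotent radicals of Borel subgroups. So $f_*$ is $t$-exact and conservative, commutes with both convolutions, and satisfies $f_*J_{\SL_n}(\Spr_{\SL_n})\simeq J_H(\Spr_H)$. Hence $c$ is the top degree of $J_H(\Spr_H)$ for every such $H$.

Now let $P=LU_P$ be a standard parabolic of $G$ with $L$ of type $A_{n-1}$. By base change, $\Res_P\Spr_G$ is the direct image to $L$ of the dualizing complex, shifted by $-2d$, of the variety of pairs $(g,B')$, where $B'$ is a Borel subgroup and $g\in P\cap B'$ is unipotent. Stratify this variety by the $P$-orbit of $B'$. The map $(g,B')\mapsto(\rho(g),\rho(P\cap B'))$ makes each stratum an iterated affine space bundle over the Springer resolution of $L$, of relative dimension $\dim U_P$. So $\Res_P\Spr_G$ is an iterated extension of copies of $\Spr_L$.

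It follows that $\pH^cJ_L(\Res_P\Spr_G)$ surjects onto $\pH^cJ_L(\Spr_L)\ne0$. By Lemma \ref{levi}, $J_G(\Spr_G)\notin D^{\le c-1}$, as required.
\end{proof}

\begin{thebibliography}{BYD21}
\bibitem[AB09]{AB} S.~Arkhipov, R.~Bezrukavnikov, \emph{Perverse sheaves on affine flags and Langlands dual group}, Israel J. Math. 170 (2009).
\bibitem[BBD82]{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem[BBM04]{BBM} A.~Beilinson, R.~Bezrukavnikov, I.~Mirkovi\'c, \emph{Tilting exercises}, Mosc. Math. J. 4 (2004).
\bibitem[BFO12]{BFO} R.~Bezrukavnikov, M.~Finkelberg, V.~Ostrik, \emph{Character $D$-modules via Drinfeld center of Harish-Chandra bimodules}, Invent. Math. 188 (2012).
\bibitem[BM81]{BM} W.~Borho, R.~MacPherson, \emph{Repr\'esentations des groupes de Weyl et homologie d'intersection pour les vari\'et\'es nilpotentes}, C. R. Acad. Sci. Paris 292 (1981).
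\bibitem[BYD21]{BYD} R.~Bezrukavnikov, A.~Yom Din, \emph{On parabolic restriction of perverse sheaves}, Publ. Res. Inst. Math. Sci. 57 (2021), 1089--1107; arXiv:1810.03297.
\bibitem[Che22]{Chen} T.-H.~Chen, \emph{On a conjecture of Braverman--Kazhdan}, J. Amer. Math. Soc. 35 (2022), 1171--1214.
\bibitem[CYD17]{CYD} T.-H.~Chen, A.~Yom Din, \emph{A formula for the geometric Jacquet functor and its character sheaf analogue}, Geom. Funct. Anal. 27 (2017).
\bibitem[DG14]{DG} V.~Drinfeld, D.~Gaitsgory, \emph{On a theorem of Braden}, Transform. Groups 19 (2014).
\bibitem[GIT24]{GIT} R.~Gonin, A.~Ionov, K.~Tolmachov, \emph{On a t-exactness property of the Harish-Chandra transform}, arXiv:2412.07146.
\bibitem[GL96]{GL} O.~Gabber, F.~Loeser, \emph{Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math. J. 83 (1996).
\bibitem[IZ10]{IZ} L.~Illusie, W.~Zheng, \emph{Odds and ends on finite group actions and traces}, arXiv:1001.1982.
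\bibitem[KL88]{KL} D.~Kazhdan, G.~Laumon, \emph{Gluing of perverse sheaves and discrete series representations}, J. Geom. Phys. 5 (1988).
\bibitem[Lau81]{Lau} G.~Laumon, \emph{Comparaison de caract\'eristiques d'Euler--Poincar\'e en cohomologie $\ell$-adique}, C. R. Acad. Sci. Paris 292 (1981).
\bibitem[LY20]{LY} G.~Lusztig, Z.~Yun, \emph{Endoscopy for Hecke categories, character sheaves and representations}, Forum Math. Pi 8 (2020), e12.
\bibitem[MF23]{MF} C.~Morton-Ferguson, \emph{Polishchuk's conjecture and Kazhdan--Laumon representations}, arXiv:2309.13462.
\bibitem[MV88]{MV} I.~Mirkovi\'c, K.~Vilonen, \emph{Characteristic varieties of character sheaves}, Invent. Math. 93 (1988).
\bibitem[Tol24]{Tol} K.~Tolmachov, \emph{Linear structure on a finite Hecke category in type A}, arXiv:2403.19734.
\end{thebibliography}
\end{document}
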